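\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

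\begin{document}
\title{Howe duality and its failure\\ for the dual pair $(G_2,F_4)$ in $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Howe duality fails for the dual pair $G_2\times F_4$ in the split real group and in the complex group of type $E_8$, and determine all spherical representations of $G_2$ for which it fails. We also prove that it holds for all irreducible representations of $G_2$ outside an explicit thin set.
\end{abstract}

\section{Introduction}

Restricting the minimal representation of $E_8$ to $G_2\times F_4$ gives an exceptional theta correspondence. Whether it satisfies Howe duality over $\R$ or $\C$ has been open, even for spherical representations \cite{LS19}. Our first theorem answers this question.

\begin{theorem}\label{thm:sph}
Let $\F=\R$ or $\C$, and let $\pi$ be an irreducible spherical representation of $G_2(\F)$ with infinitesimal character $\nu$. Then $\Theta(\pi)$ has exactly one spherical irreducible quotient. Its maximal semisimple quotient has length two if
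\begin{equation}\label{eq:fail}
\pi\text{ is non-trivial and }\langle\nu,\alpha^\vee\rangle=1\text{ for some long root }\alpha,
\end{equation}
and is irreducible otherwise.
\end{theorem}

Here the groups are split, and representations are Harish-Chandra modules. If $\Pi$ is the minimal representation of $E_8(\F)$, the \emph{big theta lift} $\Theta(\pi)$ is the representation of $F_4(\F)$ such that $\pi\boxtimes\Theta(\pi)$ is the maximal $\pi$-isotypic quotient of $\Pi$. \emph{Howe duality} asserts that a non-zero $\Theta(\pi)$ has a unique irreducible quotient $\theta(\pi)$, and that $\theta(\pi)$ determines $\pi$. For $\F=\C$, we mean by $\nu$ the left infinitesimal character.

Condition \eqref{eq:fail} holds for the spherical constituents of a unitary degenerate principal series. Thus Howe duality fails along a continuous family of unitary representations.

Our second theorem confines the failure to a small set. Let $\tau$ be a $K$-type of $G_2(\F)$, identified with its highest weight, and let $C(\tau)$ be its Casimir eigenvalue (Section \ref{sec:pair}). We define its \emph{degree} and \emph{energy} by
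\begin{equation}\label{eq:energy}
\deg\tau=\max_{\alpha\ \mathrm{long}}\langle\tau,\alpha^\vee\rangle,\qquad
\Phi(\tau)=\tfrac32C(\tau)+c\deg\tau,\qquad c=3[\F:\R].
\end{equation}
We call $\tau$ \emph{special} if it is a long root or a multiple, possibly zero, of a short root. An irreducible $\pi$ is \emph{exceptional} if both of the following hold:

\smallskip
$\bullet$ every $K$-type of least energy in $\pi$ is special;

$\bullet$ $\langle\nu,\alpha^\vee\rangle\in\{0,1,2\}$ for some long root $\alpha$.

\begin{theorem}\label{thm:howe}
Let $\F=\R$ or $\C$, and let $\pi$ be a non-exceptional irreducible representation of $G_2(\F)$ with $\Theta(\pi)\ne0$.

\noindent{\rm(1)} $\Theta(\pi)$ has a unique irreducible quotient $\theta(\pi)$, and $\theta(\pi)$ occurs only once as a subquotient of $\Theta(\pi)$.

\noindent{\rm(2)} The map $\pi\mapsto\theta(\pi)$ is injective on the set of such $\pi$.
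\end{theorem}

We do not determine the quotients of $\Theta(\pi)$ when $\pi$ is exceptional and not spherical.

For classical dual pairs over $\R$ and $\C$, the duality is due to Howe \cite{Howe}. For the $p$-adic pairs containing $G_2$ in $E_6$ and $E_7$, see Gan--Savin \cite{GS23}. For our pair, the correspondence of infinitesimal characters is known \cite{HPS,Li}. Loke--Savin \cite{LS19} proved duality for spherical representations of the real pairs in $E_6$ and $E_7$, with a weaker statement for $E_8$. Theorem \ref{thm:sph} shows that the full statement is false there. They recently proved that the real big theta lifts have finite length \cite{LS26}.

For pairs with a smaller member, see \cite{BGS,Sa1,Sa2}. In particular, Savin \cite{Sa2} found that duality for $PGL_2\times F_4$ in $E_7$ fails at a single infinitesimal character. Reducible lifts from the \emph{compact} group $G_2$ in the quaternionic form of $E_8$ appear in Loke \cite{Loke}.

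Our use of the minimal orbit is in the spirit of Kobayashi \cite{K}. He bounds branching multiplicities of small representations through the action of the subgroup on their nilpotent orbit: the action is shown to be coisotropic by a computation with an $\mathfrak{sl}_2$-triple, and a theorem of Kitagawa \cite{Ki} is applied. Coisotropy concerns generic points only, and does not detect the difference between one quotient and two. We use the $\mathfrak{sl}_2$-triple through two general points of the minimal orbit to obtain an exact identity on its coordinate ring (Theorem \ref{thm:identity}). This replaces the auxiliary dual pairs in Howe's proof. The passage from joint harmonics to duality follows \cite{Howe}, with the multiplicity count of Geng--Wu \cite{GW}.

Section \ref{sec:prelim} collects known results. Sections \ref{sec:orbit} and \ref{sec:harm} treat the coordinate ring of the orbit, and Section \ref{sec:joseph} its quantization. Theorems \ref{thm:howe} and \ref{thm:sph} are proved in Sections \ref{sec:howe} and \ref{sec:sph}, respectively.

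\section{Preliminaries}\label{sec:prelim}

\subsection{The dual pair}\label{sec:pair}

Let $G$ and $H$ be the complex groups of types $G_2$ and $F_4$. The complex Lie algebra of type $E_8$ is
\[
\fe=\fg\oplus\fh\oplus(U\otimes J),\qquad \dim U=7,\quad\dim J=26 .
\]
Both $U$ and $J$ have invariant inner products. Moreover, $U$ has the cross product $\times$, and $J$ has the traceless Jordan product $\circ$. For some $\kappa\ne0$,
\begin{equation}\label{eq:tits}
[a\otimes x,b\otimes y]\equiv\kappa\,(a\times b)\otimes(x\circ y)\pmod{\fg+\fh}.
\end{equation}
All Casimir operators are taken with respect to the invariant form $B$ of $\fe$ for which roots have squared length $2$. Long roots of $\fg$ and $\fh$ then also have squared length $2$.

Write $\tilde\fe,\tilde\fg,\tilde\fh$ for the complexified Lie algebras of $E_8(\F),G_2(\F),F_4(\F)$, and $K,K_G,K_H$ for their complexified maximal compact subgroups. We decompose
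\[
\tilde\fe=\fk\oplus\fp,\qquad \fp=\fp_G\oplus\fp_H\oplus\fq
\]
as follows.

For $\F=\C$, the subalgebra $\fk$ is the diagonal in $\tilde\fe=\fe\oplus\fe$. We take $\fp=\fe\oplus0$ and identify it with $\fe$. Thus $\fp_G=\fg$, $\fp_H=\fh$ and $\fq=U\otimes J$. Let $\varpi_1,\varpi_2$ be the highest weights of $U,\fg$. The $G$-types $\mathbf7,\mathbf{14},\mathbf{27},\mathbf{64}$ have $C=4,8,\frac{28}3,14$. For $H$, in the usual coordinates,
\[
C(\lambda)=\lambda_1(\lambda_1+11)+\lambda_2(\lambda_2+5)+\lambda_3(\lambda_3+3)+\lambda_4(\lambda_4+1).
\]
The values below $60$ on dominant weights are
\begin{equation}\label{eq:list}
0,\ 12,\ 18,\ 24,\ 26,\ 32,\ 36,\ 39,\ 40,\ 42,\ 46,\ 48,\ 52,\ 54,\ 56.
\end{equation}
The values $12,18,24$ occur only for $J,\fh,\mathbf{273}$, respectively. We have $S^2J=\mathbf1+J+\mathbf{324}$ and $\bigwedge^2J=\fh+\mathbf{273}$. Neither $J$ nor $\mathbf{273}$ occurs in $\fh\otimes\fh$.

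For $\F=\R$, we use the Cartan decomposition. The Cartan involution is the product of an involution in $G$ and one in $H$, with eigenspaces $U^\pm$ and $J^\pm$. Types of $K_G=(SL_2\times SL_2)/\pm1$ are written $(k,l)$, the first factor being the long one. Types of $K_H=(Sp_6\times SL_2)/\pm1$ are written $(l_1,l_2,l_3;m)$. Then
\begin{gather*}
U^+=(0,2),\quad U^-=(1,1),\quad J^+=(1,1,0;0),\quad J^-=(1,0,0;1),\\
\fp_G=(1,3),\quad\fp_H=(1,1,1;1),\quad\fq=(U^+\otimes J^-)\oplus(U^-\otimes J^+),\\
6\,C(k,l)=3k(k+2)+l(l+2),\\
2\,C(l_1,l_2,l_3;m)=l_1(l_1+6)+l_2(l_2+4)+l_3(l_3+2)+m(m+2).
\end{gather*}

In both cases all types are self-dual. We write $M_\tau$ for an isotypic component and $M[\tau]$ for its multiplicity space.

\subsection{The minimal representation}

Let $\cY\subset\fp$ be the cone of highest weight vectors of $K$, and $R=\C[\cY]=\bigoplus R_n$. For $\F=\C$, this cone is the closure of the minimal nilpotent orbit of $\fe$. For $\F=\R$ it is a subvariety of that closure, so identities in $R$ over $\C$ restrict to identities over $\R$.

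We identify $\fp$ with its dual, and write its points as $(X,Y,w)$. The component $w$ gives vectors $w_x\in U$ for $x\in J$, and $w(a)\in J$ for $a\in U$. The linear function $w_x(a)=(w_x,a)$ is identified with $a\otimes x$. If $\F=\R$ and $x\in J^\pm$, then $w_x\in U^\mp$.

\begin{fact}[{\cite{BK,GS05,LS19,LS26}}]\label{fact:min}
Let $A$ be the quotient of $\cU(\fe)$ by the Joseph ideal. Then $\Pi=A\varphi_0$ for a spherical vector $\varphi_0$, and $\Pi=A$ if $\F=\C$. For the filtration $\Pi_{\le n}=\cU_n(\fe)\varphi_0$, one has $\operatorname{gr}\Pi=R$. For $\F=\R$, the projection $\cY\to\fp_G$ is dominant.
\end{fact}

The last assertion follows for $\F=\C$ too, since the real case of $\fp_G$ contains a Cartan subalgebra $\fa$ of $\fg$.

We use coordinates $\nu=(r,t)$ in which the values of the coroots of $\fg$ are, up to sign,
\[
2t,\ r+t,\ r-t\quad\text{(long roots)},\qquad 2r,\ r+3t,\ r-3t\quad\text{(short roots)}.
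\]
We regard the centre $\cZ$ of $\cU(\fg)$ as the ring of Weyl group invariants in $\nu$.

\begin{fact}[{\cite{HPS,Li}}]\label{fact:inf}
An element $f$ of the centre of $\cU(\fh)$ has the same image in $A$ as the element $\nu\mapsto f(\lambda(\nu))$ of $\cZ$, where
$\lambda(\nu)=(r,t+1,t,t-1)$.
\end{fact}

Let $P_j(\lambda)$ be the sum of the $j$th powers of the twelve numbers
\begin{equation}\label{eq:short}
2\lambda_i\quad(1\le i\le4),\qquad\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4,
\end{equation}
which are the values of the coroots of the positive short roots of $\fh$. The ratio $P_6/P_2^3$ differs at $(1,0,0,0)$ and $(3,1,1,1)$. Hence $P_2$ and $P_6$ map to generators of $\cZ$, and
\begin{equation}\label{eq:onto}
\text{the centres of $\cU(\fg)$ and $\cU(\fh)$ have the same image in $A$.}
\end{equation}

\subsection{Null planes}\label{sec:null}

A plane $\Lambda\subset U$ is \emph{null} if the inner and cross products vanish on it. Every $K_G$-type $\tau$ of degree $d$ has a highest weight vector $\xi\in\Lambda^{\otimes d}\subset U^{\otimes d}$ for some null plane $\Lambda$. We fix these data, and a $K_H$-type $\tau'$, by the following table.
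\[
\begin{array}{c|c|c|c|c}
\F&\tau&\Lambda&\xi&\tau'\\\hline
\C&m\varpi_1+n\varpi_2&\text{two highest weights}&\text{shape }(m+n,n)&m\omega_4+n\omega_3\\
\R&(m+2n,m)&\langle s_1,s_2\rangle&\text{shape }(m+n,n)&(m+2n,m+n,n;0)\\
\R&(j,j+2i)&\langle s_0,s_1\rangle&s_0^{\otimes i}\otimes s_1^{\otimes j}&(i+j,j,0;i)
\end{array}
\]
Here $s_0,s_1,s_2$ have weights $(0,2),(1,1),(1,-1)$, the shape is a Young diagram, and $\omega_4,\omega_3$ are the highest weights of $J,\mathbf{273}$. The map $\tau\mapsto\tau'$ is injective, and substitution gives
\begin{equation}\label{eq:match}
C(\tau')=\Phi(\tau).
\end{equation}

Let $\fm\subset S(\fp_G)$ be spanned by the matrix entries of $X$ and $X^2$ on $U$.

\begin{lemma}\label{lem:step}
If $\tau_1$ occurs in $\tau\otimes\fm$ and $\deg\tau_1<\deg\tau$, then $\Phi(\tau_1)<\Phi(\tau)$.
\end{lemma}

\begin{proof}
We show that $C(\tau_1)<C(\tau)$. For $\F=\C$, the difference $\tau-\tau_1$ is a weight of $\mathbf{27}$ which is positive on the coroot of the highest root. It is therefore a sum of positive roots.

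For $\F=\R$ we have $\deg(k,l)=\max(k,\frac{k+l}2)$. The assertion is clear if neither coordinate increases. The other steps that can lower the degree are $(-j,j)$ with $j=1,2$, $(1,-3)$ and $(-1,3)$. They do so only if $k>l$, $l\ge k+4$ and $k\ge l+4$, respectively. The changes in $6C$ are $j(4j-4-6k+2l)$ with $j\le k$, $6(k-l)+12$ and $6(l-k)+12$. All three are negative.
\end{proof}

\subsection{Invariant theory}

With a suitable normalization, the formula
\begin{equation}\label{eq:psi}
\psi(a,b,a',b')=(a\times b,a'\times b')-(a,a')(b,b')+(a,b')(b,a')
\end{equation}
defines an alternating form on $U$.

\begin{fact}[Schwarz \cite{Sch}]\label{fact:fft}
The $G$-invariant polynomials in any number of vectors of $U$ are generated by the expressions $(a,b)$, $(a\times b,a')$ and $\psi(a,b,a',b')$.
\end{fact}

For $\F=\R$, the same expressions generate the $K_G$-invariants of vectors taken from $U^+$ and $U^-$. Indeed, the invariants of the long $SL_2$ are generated by the vectors from $U^+$ and by $(b,b')$ and $b\times b'\in U^+$ for $b,b'\in U^-$. The invariants of $SO(U^+)$ are then inner and triple products. All of these are restrictions of $G$-invariants.

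\begin{fact}[{\cite{Broer,Ko63}}]\label{fact:cov}
The equivariant polynomial maps $\fg\to U$ form a free module over the invariants, with a generator $X_3$ of degree $3$. Those from $\fh$ to $J$ have free generators $Y_4,Y_8$ of degrees $4,8$. Restriction to a Cartan subalgebra identifies each module with the Weyl group equivariant polynomial maps into the zero weight space.
\end{fact}

For $\F=\R$, the same elements generate the $K_G$-equivariant maps $\fp_G\to U$ and the $K_H$-equivariant maps $\fp_H\to J$. To see this, restrict to a Cartan subspace. No short root is trivial on the $2$-torsion of the torus, so these maps also inject into the space described in Fact \ref{fact:cov}. By parity, their values lie in $U^-$ and $J^+$.

\section{An identity on the minimal nilpotent orbit}\label{sec:orbit}

Let $Q$ act on $\fe$ by $-\frac32$ on $\fg$, by $1$ on $\fh$, and by $0$ on $U\otimes J$. Fact \ref{fact:inf} gives $|\lambda(\nu)|^2=\frac32|\nu|^2+2$. Taking symbols, we find that $B(Q\Xi,\Xi)=0$ on the minimal nilpotent orbit.

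Let $V_n\subset\fp^{\otimes n}$ be spanned by the tensors $\Xi^{\otimes n}$ with $\Xi\in\cY$. It is dual to $R_n$. Give $\fp$ a Hermitian inner product invariant under the compact form of $K$.

\begin{theorem}\label{thm:identity}
Let $T\in V_n$ be a unit vector of $K_G\times K_H$-type $\tau\boxtimes\eta$. Let $m_G,m_H,m_\fq$ be the squared norms of the projections of $T$ whose first factor lies in $\fp_G,\fp_H,\fq$. Then
\[
C(\eta)-\tfrac32C(\tau)=n\bigl(c\,m_\fq+(3c+2n-2)\,m_H-(2c+3n-3)\,m_G\bigr).
\]
\end{theorem}

\begin{proof}
A general pair $\Xi,\Xi'\in\cY$ is $K$-conjugate to a pair of opposite root vectors. It generates a copy of $\mathfrak{sl}_2$ whose non-zero nilpotent elements lie in the minimal orbit. On this subalgebra $B(Q\,\cdot,\cdot)$ vanishes on the nilpotent cone, so it is a multiple of $B$. A standard triple satisfies $B(e,f)=1$ and $B(h,h)=2$. Therefore
\begin{equation}\label{eq:sl2}
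B(Q[\Xi,\Xi'],[\Xi,\Xi'])=2B(Q\Xi,\Xi')B(\Xi,\Xi').
\end{equation}

Let $D$ be the Casimir operator of $K_H$ minus $\frac32$ times that of $K_G$. By the Leibniz rule and \eqref{eq:sl2},
\begin{align*}
B(D\Xi^{\otimes n},\Xi'^{\otimes n})
&=nB(D\Xi,\Xi')B(\Xi,\Xi')^{n-1}\\
&\qquad+n(n-1)B(Q[\Xi,\Xi'],[\Xi,\Xi'])B(\Xi,\Xi')^{n-2}\\
&=nB\bigl((D+2(n-1)Q)\Xi,\Xi'\bigr)B(\Xi,\Xi')^{n-1}.
\end{align*}
This identity extends bilinearly to $V_n\times V_n$. By Section \ref{sec:pair}, $D$ acts on $\fp_G,\fp_H,\fq$ by $-2c,3c,c$. Now apply the identity to $T$ and its conjugate, which also lies in $V_n$.
\end{proof}

We call $\cH=R/(\fp_G+\fp_H)R$ the algebra of \emph{joint harmonics}.

\begin{corollary}\label{cor:ineq}
If $\tau\boxtimes\eta$ occurs in $(R/\fp_GR)_n$, then
\[
C(\eta)\ \ge\ \tfrac32C(\tau)+cn\ \ge\ \Phi(\tau).
\]
If the first inequality is an equality, the isotypic component maps injectively to $\cH_n$. Otherwise it maps to zero.
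\end{corollary}

\begin{proof}
The dual of $(R/\fp_GR)_n$ is given in $V_n$ by $m_G=0$, and that of $\cH_n$ by $m_G=m_H=0$. This proves everything but the second inequality. For that, note that $R/\fp_GR$ is generated by $\fp_H+\fq$, whose $K_G$-types have degree at most one.
\end{proof}

\begin{corollary}\label{cor:rel}
In $R$, the function $\tr X^2$ and the components of $Xw_x$ lie in $\fp_HR$. The traceless part of $X^2$ is a multiple of the traceless part of $(a,b)\mapsto(w(a),w(b))$.
\end{corollary}

\begin{proof}
We may take $\F=\C$. The assertion on $\tr X^2$ is the relation $B(Q\Xi,\Xi)=0$.

The type $U\boxtimes J$ occurs in $S^2(\fg+\fq)$ only in $\fg\otimes\fq$. If it occurred in $(R/\fh R)_2$, Theorem \ref{thm:identity} with $m_G=m_\fq=\frac12$ would give $6=-9$.

The type $\mathbf{27}\boxtimes\mathbf1$ occurs twice in $S^2\fe$, in $S^2\fg$ and in $S^2\fq$. If the last assertion failed, the copy in $S^2\fg$ would lie in $V_2$. Theorem \ref{thm:identity} with $m_G=1$ would give $-14=-30$.
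\end{proof}

\begin{remark}
Corollary \ref{cor:ineq} and Fact \ref{fact:min} give $R^{K_H}=S(\fp_G)$, which for $\F=\R$ is due to \cite{LS19}. For $\F=\C$, the $G\times H$-invariants on the minimal orbit therefore Poisson commute. This is the algebraic counterpart of the coisotropy used in \cite{K}.
\end{remark}

\section{Joint harmonics}\label{sec:harm}

Fix $\tau$ of degree $d$, with $\Lambda$ and $\xi$ as in Section \ref{sec:null}. Since $\tau$ is a summand of $U^{\otimes d}$, every highest weight vector of type $\tau$ in $S(\fp_G+\fq)$ is the value at $\xi$ of a $K_G$-invariant function of $X$, the $w_x$, and vectors $a_1,\dots,a_d$, which is linear in each $a_i$. Conversely, any such value is zero or a highest weight vector of type $\tau$. If a generator in Fact \ref{fact:fft} contains two vectors from one null plane, then it vanishes or, by \eqref{eq:psi}, splits into inner products.

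\subsection{Reduction to joint harmonics}

Let $R^{<d}$ be the sum of the $K_G$-types of degree less than $d$ in $R$.

\begin{proposition}\label{prop:reduce}
$(\fp_GR)_\tau\subset\fp_HR+\fm R^{<d}$.
\end{proposition}

\begin{proof}
Call an iterated cross product $v$ of vectors $w_x$ a \emph{$w$-vector}. Since $X$ is a derivation, Corollary \ref{cor:rel} gives $Xv\equiv0$ modulo $\fp_HR$.

Consider a factor $(X^j\zeta,\zeta')$, where $j=1$ or $2$, and each of $\zeta,\zeta'$ has the form $v$, $a$ or $v\times a$, with $v$ a $w$-vector and $a\in\Lambda$. If $\zeta$ or $\zeta'$ is a $w$-vector, the factor lies in $\fp_HR$. Otherwise it contains two vectors $a,b\in\Lambda$, and we claim that it lies in $\fp_HR+\fm R^{<2}$. This is clear if $\zeta=a$ or $\zeta'=b$. In the remaining case, \eqref{eq:psi} gives
\[
(X^j(v\times a),v'\times b)\equiv(v\times X^ja,v'\times b)
\equiv(v,v')(X^ja,b)-(v\times v',X^ja\times b),
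\]
which proves the claim. A covariant which is multilinear in $d-2$ vectors has only types of degree at most $d-2$. So any product containing one of the above factors, and $d$ vectors of $\Lambda$ in all, lies in $\fp_HR+\fm R^{<d}$.

It suffices to treat a highest weight vector $f\in S(\fp_G+\fq)$ of type $\tau$ and of degree $k\ge1$ in $X$. We use induction on $k$. The highest weight vectors of $\fp_G$ are the elements $X=u\wedge u'$, where $u,u'$ span a null plane, with $u\in U^+$ and $u'\in U^-$ if $\F=\R$. The entries of $X^2$ span the complement of the Cartan square in $S^2\fp_G$. By Kostant's theorem that the ideal of a highest weight cone is generated by quadrics (see \cite{Lich}), they generate the ideal of this cone.

Restrict $f$ to $X=u\wedge u'$ and apply Fact \ref{fact:fft}. Using \eqref{eq:psi}, we obtain a sum of products in which $u,u'$ enter only through $k$ factors $(u,\zeta)$ and $k$ factors $(u',\zeta')$, with $\zeta,\zeta'$ as above. If $\F=\R$, a non-zero product $(u,\zeta)(u',\zeta')$ equals $\pm(X\zeta,\zeta')$. If $\F=\C$, we average over the group $SL_2$ acting on the pair $(u,u')$, and again obtain products of factors $(X\zeta,\zeta')$. Thus $f=f_0+f_1$, where $f_0$ has the required property and $f_1$ lies in the ideal generated by the entries of $X^2$.

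If $k=1$, then $f_1=0$. If $k\ge3$, Corollary \ref{cor:rel} lowers the degree of $f_1$ in $X$ by two modulo $\fp_HR$, and induction applies. If $k=2$, then $f_1$ is linear in the symmetric tensor $X^2$. By Fact \ref{fact:fft}, it is a sum of products with a factor $\tr X^2$ or $(X^2\zeta,\zeta')$. (For $\F=\R$, the traces of $X^2$ on $U^+$ and $U^-$ are equal.) Both kinds of products have been treated.
\end{proof}

\subsection{The types in $\cH$}

Choose dual bases $x_j,x^j$ of $J$. For $y\in J$, put $z_y=\sum_j(w_{x_j},w_{y\circ x^j})$. For $a\in U$, let $Z(a)$ denote the $\fh$-component of $x\wedge y\mapsto(w_x\times w_y,a)$. Both $z$ and $Z$ have degree two. We suppress the indices belonging to $H$.

\begin{proposition}\label{prop:harm}
{\rm(1)} The highest weight vectors in $\cH_\tau$ are spanned by the values at $\xi$ of monomials in $z$, $Z(a_i)$ and $w(a_i)$.

\noindent{\rm(2)} $\cH_\tau$ vanishes in degrees below $d$. In degree $d$ it is zero or $\tau\boxtimes\tau'$.

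\noindent{\rm(3)} If $\tau$ is not special, then $\cH_\tau$ vanishes in degrees above $d$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:ineq}, every type $\tau_1\boxtimes\eta$ in $\cH_n$ satisfies
\begin{equation}\label{eq:eq}
C(\eta)=\tfrac32C(\tau_1)+cn.
\end{equation}
In (1) and (3) we derive relations from this for $\F=\C$, and restrict them if $\F=\R$.

(1) By \eqref{eq:eq}, the functions $(w_x,w_y)$ reduce in $\cH$ to $z$, and $(w_x\times w_y,a)$ reduces to $Z(a)$. It remains to treat three generators from Fact \ref{fact:fft}.

The invariant $(w\times w,w)$ would need the $H$-type $\fh$, which does not occur in $\fh\otimes J$. Invariants of degree four would need $\mathbf{273}$, which occurs neither in $S^2J$ nor in $\fh\otimes\fh$. Hence $zz=0$, and $\psi(w,w,w,w)=0$ by \eqref{eq:psi}.

Finally, modulo $zw(a)$, the alternating tensor $\psi(w,w,w,a)$ has type $\fh$ in each pair of its $J$-indices, by \eqref{eq:psi}. Its Casimir eigenvalue is thus $3\cdot18-3\cdot12=18$, while \eqref{eq:eq} requires $24$. So it vanishes modulo $zw(a)$.

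(2) A monomial in (1) has degree at least $d$, with equality only if it involves $w$ alone. In the three rows of the table in Section \ref{sec:null}, these monomials span a quotient of
\[
S_{(m+n,n)}J,\qquad S_{(m+n,n)}J^+,\qquad S^iJ^-\otimes S^jJ^+,
\]
respectively, where $S_\mu$ is a Schur functor. Each of these modules contains $\tau'$ once, and its other constituents have lower highest weights, hence smaller Casimir eigenvalues. Now use \eqref{eq:match} and \eqref{eq:eq}.

(3) The numbers $30,38,51,57$ are absent from \eqref{eq:list}. By \eqref{eq:eq}, the following $G$-types therefore do not occur in $\cH$:
\[
\mathbf{14}\text{ in degree }3,\qquad\mathbf7,\ \mathbf{27}\text{ in degree }4,\qquad\mathbf{64}\text{ in degrees }5,\ 6.
\]
It follows that $zZ=0$. Moreover, for $a,b\in\Lambda$, the product $Z(a)w(b)$ is symmetric in $a,b$, while $zw(a)w(b)$ and $Z(a)Z(b)$ are alternating. Then $zwww$, $ZZw$ and $ZZZ$ have shape $(2,1)$ on $\Lambda^{\otimes3}$, hence type $\mathbf{64}$, and so they vanish.

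The remaining monomials of degree above $d$ are
\[
z,\qquad zw,\qquad zww,\qquad ZZ,\qquad Zw^{d-1}.
\]
For the first two, $\tau$ is zero or a short root. For the next two, $\tau$ is the weight of $\bigwedge^2\Lambda$, a long root. The last is symmetric in $a_1,\dots,a_d$. In the first two rows of the table this forces $n=0$. In the third row we have $Z(s_0)w_x(s_1)=Z(s_1)w_x(s_0)$. The left side vanishes for $x\in J^-$, and the right side for $x\in J^+$. So both vanish, which forces $i=0$ or $j=0$. In every case $\tau$ is special.
\end{proof}

\section{Relations modulo the Joseph ideal}\label{sec:joseph}

In this section we find the infinitesimal characters at which $z$ and $Z$ can matter. Put $(U',J')=(U,J)$ for $\F=\C$, and $(U',J')=(U^-,J^+)$ for $\F=\R$. Since $C(J')=2c$, Corollary \ref{cor:ineq} and Proposition \ref{prop:harm} show that
\begin{equation}\label{eq:genJ}
R_{J'}\text{ is generated over }S(\fp_G)\text{ by }z\text{ and the }w(a),\ a\in U'.
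\end{equation}

We apply this with $\F=\C$, where $R=\operatorname{gr}A$. We have $A^H=\cU(\fg)$ and $A^{G\times H}=\cZ$. Denote the symmetrizations of $z,X_3,Y_4,Y_8$ by the same letters. Put $z'_x=\sum_iX_3(b_i)w_x(b^i)\in A$, for dual bases $b_i,b^i$ of $U$. By \eqref{eq:genJ} and Fact \ref{fact:cov}, the $\cZ$-module
\[
\cP=\Hom_H(J,A^G)
\]
is generated by $z$ and $z'$, of degrees $2$ and $4$, compatibly with the filtrations. It carries the $\cZ$-bilinear form $\langle f,f'\rangle=\sum_jf_{x_j}f'_{x^j}\in\cZ$.

This form is symmetric. Indeed, the principal anti-automorphism preserves the Joseph ideal. It induces involutions of $\cP$ and $\cZ$ which are trivial on the associated graded spaces, and hence trivial.

Define elements of $\cZ$ by
\[
L_j(\nu)=\prod_{\alpha>0\ \mathrm{long}}\bigl(\langle\nu,\alpha^\vee\rangle^2-j^2\bigr),\qquad
S(\nu)=\prod_{\alpha>0\ \mathrm{short}}\bigl(\langle\nu,\alpha^\vee\rangle^2-1\bigr).
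\]
Each of them, together with $|\nu|^2$, generates $\cZ$. In particular, they are irreducible in $\cZ$. We write $\doteq$ for equality up to a non-zero scalar.

\begin{proposition}\label{prop:det}
The elements $z,z'$ form a basis of $\cP$. With respect to this basis,
\[
\det(Y_4,Y_8)\doteq L_1,\qquad \det\langle\ ,\ \rangle\doteq L_3S.
\]
Moreover, $\sum_iX_3(b_i)X_3(b^i)\doteq S$ and $\langle z',\cP\rangle\subset S\cZ$. Finally, $Y_4=\gamma z+\delta z'$, where $\gamma\in\cZ$ has degree at most $2$ and $\delta\in\C^\times$.
\end{proposition}

\begin{proof}
Let $W$ be an irreducible finite-dimensional module of highest weight $\mu$. By \cite{PRV}, the multiplicity of $J$ in $\operatorname{End}W$ is the dimension of the space of zero weight vectors of $J$ killed by $e_\alpha^{\langle\mu,\alpha^\vee\rangle+1}$ for all simple roots $\alpha$. It is at most one if $\mu$ is orthogonal to a short simple root, and zero if $\mu$ is orthogonal to both.

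The Gram determinant of $Y_4,Y_8$ is central in $\cU(\fh)$, of degree at most $24$. Its symbol in degree $24$ is non-zero by Fact \ref{fact:cov}. By the above, Zariski density and Weyl group invariance, it vanishes on the $24$ hyperplanes $\langle\lambda,\alpha^\vee\rangle=1$ with $\alpha$ short. It is therefore proportional to the product of their equations. The same argument for $\fg$ and $U$ gives $\sum X_3(b_i)X_3(b^i)\doteq S$.

At $\lambda(\nu)$, the numbers \eqref{eq:short} are $2r$, $r\pm3t$, and $s-2,s,s+2$ for $s=2t,r\pm t$. Hence the Gram determinant maps to a non-zero multiple of $L_1^2L_3S$ in $\cZ$. So $\cP$ has rank two, $z,z'$ is a basis, and
\[
\det(Y_4,Y_8)^2\cdot\det\langle\ ,\ \rangle\doteq L_1^2L_3S.
\]
The two determinants have degrees at most $6$ and $12$. Both bounds are therefore attained, and unique factorization gives the two formulas.

The coefficient $\delta$ is constant for degree reasons. If it were zero, $L_1$ would be a product of elements of degrees at most $2$ and $4$. Lastly, for $f\in\cP$, the covariant $b\mapsto\sum_jw_{x_j}(b)f_{x^j}$ takes values in $A^H=\cU(\fg)$, so it lies in $\cZ X_3$. Thus $\langle z',f\rangle\in S\cZ$.
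\end{proof}

Let $N(\nu)=\prod_\mu L_1(\nu+\mu)\in\cZ$, where $\mu$ runs over the seven weights of $U$. Then $N(\nu)=0$ if and only if $\langle\nu,\alpha^\vee\rangle\in\{0,1,2\}$ for some long root $\alpha$.

\begin{corollary}\label{cor:N}
In $A$ one has
\[
Nz_y\in\cU(\fh),\qquad N[z_y,w_x(a)]\in\sum_{x'\in J}\cU(\fh)w_{x'}(a).
\]
The symbols of the commutators $[z_y,w_x(a)]$ span the components of $Z(a)$ in $\cH$.
\end{corollary}

\begin{proof}
Cramer's rule and \eqref{eq:onto} give $L_1z_y\in\cU(\fh)$, and $L_1$ divides $N$. By Kostant's characteristic identity \cite{Ko75}, right multiplication by $L_1$ on the bimodule $\cU(\fg)\otimes U$ is a root of $\prod_\mu(T-L_1(\nu+\mu))$, whose coefficients act on the left. Hence $Nw_x(a)\in\cZ w_x(a)\cZ L_1$. This proves the second inclusion.

By \eqref{eq:tits}, the image in $\cH$ of the symbol of $[z_y,w_x(a)]$ is a non-zero multiple of $\sum_j(w_{x\circ x_j}\times w_{y\circ x^j},a)$. Up to a non-zero scalar, this is $Z(a)$ evaluated on the $\fh$-component of $[\ell_x,\ell_y]$, where $\ell_x=x\circ(\cdot)$. For $E\in\fh$ we have
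\[
\tr(E[\ell_x,\ell_y])=\tr(\ell_{Ex}\ell_y)\doteq(Ex,y).
\]
So these components span $\fh$.
\end{proof}

\section{Theta lifts of non-exceptional representations}\label{sec:howe}

Fix $\tau$ of degree $d$. Let $\Pi^<$ be the $(\tilde\fg+\tilde\fh)$-submodule of $\Pi$ generated by the $K_G$-types of energy less than $\Phi(\tau)$. Choose a $K_G\times K_H$-submodule $\Gamma\subset\Pi_{\le d}$ whose symbols map isomorphically onto the degree $d$ part of $\cH_\tau$. It is zero or isomorphic to $\tau\boxtimes\tau'$.

\begin{proposition}\label{prop:cyc}
{\rm(1)} $\Pi_{\tau'}\subset\cU(\tilde\fg)\Gamma+\Pi^<$, and $\Pi_\eta\subset\Pi^<$ for every $K_H$-type $\eta$ with $C(\eta)<\Phi(\tau)$.

\noindent{\rm(2)} Modulo $\Pi^<$, the space $\Pi_\tau$ is generated over $\cU(\tilde\fh)$ by any lifts of $\cH_\tau$. If $\tau$ is not special, it is generated by $\Gamma$.

\noindent{\rm(3)} For every $v\in\Pi_\tau$, one has $N^jv\in\cU(\tilde\fh)\Gamma+\Pi^<$ for large $j$.
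\end{proposition}

\begin{proof}
(1) By induction on the filtration degree, $\Pi_\eta$ is generated over $\cU(\tilde\fg)$ by equivariant lifts of $(R/\fp_GR)_\eta$. By Corollary \ref{cor:ineq}, their $K_G$-types $\tau_1$ satisfy $\Phi(\tau_1)\le C(\eta)$. Equality occurs only for joint harmonics of degree $\deg\tau_1$, and then $\eta=\tau_1'$ by Proposition \ref{prop:harm}(2). Now use \eqref{eq:match} and the injectivity of $\tau\mapsto\tau'$.

(2) By Proposition \ref{prop:reduce}, the kernel of $R_\tau\to\cH_\tau$ lies in $\fp_HR_\tau+(\fm R^{<d})_\tau$. By Lemma \ref{lem:step}, the second space consists of symbols of elements of $\Pi^<$. Apply induction on the filtration degree, and Proposition \ref{prop:harm}(3).

(3) The vectors with this property form a $\tilde\fh$-submodule stable under $K_G$. We use induction on the filtration degree $n$. As in (2), it suffices to give such lifts for the monomials of Proposition \ref{prop:harm}(1) of degree $n>d$. Each of them contains $z$ or $Z$. Replace every $Z(a)$ by a combination of commutators $[z_y,w_x(a)]$, and order the product in $A$ so that $z$ or a commutator stands on the left. Evaluate at $\xi$ and apply to $\varphi_0$. By Corollary \ref{cor:N}, multiplication by $N$ sends this lift into $\cU(\fh)(\Pi_{\le n-1})_\tau$.
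\end{proof}

\begin{lemma}\label{lem:count}
Let $\pi\boxtimes\Sigma$ be a non-zero quotient of $\Pi$, where $\pi$ has finite length and no $K_G$-type of energy less than $\Phi(\tau)$. Suppose that $\tau$ is not special, or that $N$ acts on $\pi$ by a non-zero scalar. Then $\dim\Sigma[\tau']=\dim\pi[\tau]$.
\end{lemma}

\begin{proof}
The quotient map kills $\Pi^<$. Its restriction to $\Gamma$ is given by a tensor in $\pi[\tau]\otimes\Sigma[\tau']$, which we view as a map $\pi[\tau]^*\to\Sigma[\tau']$. By Proposition \ref{prop:cyc}(1), the image of $\Gamma$ generates $\pi\otimes\Sigma_{\tau'}$ under $\tilde\fg$, so the map is surjective. By (2) or (3), it generates $\pi_\tau\otimes\Sigma$ under $\tilde\fh$, so the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:howe}]
(1) Since $\pi$ is not exceptional, Lemma \ref{lem:count} applies to some $\tau$ of least energy in $\pi$. Thus $\tau'$ has the same finite non-zero multiplicity in every non-zero quotient of $\Theta(\pi)$. No proper submodule contains $\tau'$, and hence neither does the sum of all proper submodules. This proves (1).

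(2) Suppose that $\theta(\pi_1)\simeq\theta(\pi_2)\simeq\sigma$ and $\pi_1\not\simeq\pi_2$. By Proposition \ref{prop:cyc}(1) and Lemma \ref{lem:count}, the least energy in each $\pi_i$ is the least Casimir eigenvalue of a $K_H$-type of $\sigma$. By \eqref{eq:onto}, $\pi_1$ and $\pi_2$ have the same $\nu$. Choose $\tau$ for $\pi_1$ as in (1). Then Lemma \ref{lem:count} applies to the three quotients $\pi_1\boxtimes\sigma$, $\pi_2\boxtimes\sigma$ and $(\pi_1\oplus\pi_2)\boxtimes\sigma$. It gives $\dim\sigma[\tau']=2\dim\sigma[\tau']\ne0$, a contradiction.
\end{proof}

\section{Theta lifts of spherical representations}\label{sec:sph}

Let $\pi$ be irreducible and spherical, and put $\Theta=\Theta(\pi)$. Let $\cP_\nu$ be the two-dimensional fibre of $\cP$ at $\nu$, and $I\subset\cP_\nu$ the span of $Y_4$ and $Y_8$.

\subsection{Two types in $\Theta$}

\begin{lemma}\label{lem:free}
As $(\tilde\fg,K_G)$-modules,
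\[
\Pi^{K_H}\simeq\cU(\tilde\fg)\otimes_{\cU(\fk_G)}\C,\qquad
\Pi[J']\simeq\cU(\tilde\fg)\otimes_{\cU(\fk_G)}(U'\oplus\C).
\]
\end{lemma}

\begin{proof}
The first isomorphism follows from $R^{K_H}=S(\fp_G)$. For the second, by \eqref{eq:genJ}, it suffices to show that the vectors $w(b_1),\dots,w(b_7),z\in J$ are linearly independent at a general point of $\cY$. Their Gram matrix is an equivariant polynomial function of $X$, and we may take $X$ general in $\fa$. By Corollary \ref{cor:rel},
\[
(w(a),w(b))=c_1(X^2a,b)+c_2\tr(X^2)(a,b),\qquad c_1\ne0.
\]
So the Gram matrix is non-degenerate on the sum of the non-zero weight spaces of $U$. The orthogonal complement is spanned by $z$ and $z'=w(X_3)$. Their Gram determinant is the symbol of $L_3S$, up to a non-zero scalar.
\end{proof}

By Frobenius reciprocity, $\Theta^{K_H}$ is a line, spanned by the image $u_0$ of $\varphi_0$, and $\dim\Theta[J']=1+\dim\pi[U']$. By Proposition \ref{prop:cyc}(2), $\Theta$ is generated by $u_0$ and $\Theta_{J'}$.

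\begin{lemma}\label{lem:fibre}
{\rm(1)} The map $f\mapsto fu_0$ from $\cP_\nu$ to $\Theta[J']$ is surjective. Its kernel is zero if $S(\nu)\ne0$, and is $\C z'$ if $S(\nu)=0$.

\noindent{\rm(2)} The image of $I$ is $(\cU(\tilde\fh)u_0)[J']$.

\noindent{\rm(3)} The submodule generated by the image of $I^\perp$ does not contain $u_0$.
\end{lemma}

\begin{proof}
We use Fact \ref{fact:cov} and its real version in two ways. The $J'$-isotypic vectors generated by a spherical vector come from $Y_4$ and $Y_8$. Conversely, the spherical vectors generated by a copy of $J'$ come from contracting it with $Y_4$ and $Y_8$. The same holds for $U'$ and $X_3$.

For $\F=\R$, the contractions may be taken over all of $U$ or $J$. Indeed, $U^+$ does not occur in $S(\fp_G)$. By Corollary \ref{cor:ineq}, $R_{J^-}$ is generated over $S(\fp_G)$ by $U^+\otimes J^-$, so it has no $K_G$-invariants. Thus $f_x\varphi_0=0$ for $f\in\cP$ and $x\in J^-$.

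This proves (2), and shows that the spherical vectors generated by $fu_0$ are $\langle I,f\rangle u_0$, whence (3). Since $\sum X_3(b_i)X_3(b^i)\doteq S$, it also shows that $\dim\pi[U']$ is $1$ if $S(\nu)\ne0$, and $0$ otherwise. In the latter case $z'u_0=0$. Surjectivity in (1) follows by taking $K_G$-invariants in \eqref{eq:genJ}, and the kernel is found by counting dimensions.
\end{proof}

\subsection{The norm of $Y_4$}

Up to the Weyl group, the zero set of $L_1$ is the line $t=\frac12$.

\begin{lemma}\label{lem:norm}
The element $g=\langle Y_4,Y_4\rangle$ of $\cZ$ is not divisible by $S$, and
\[
g(r,\tfrac12)\doteq(r^2-\tfrac14)^2(r^2-\tfrac{25}4)(r^2-\tfrac{49}4).
\]
\end{lemma}

\begin{proof}
As a function of $\lambda$, $g$ is a non-zero invariant of degree at most $8$. By the proof of Proposition \ref{prop:det}, it vanishes on the plane where the coroots of both short simple roots take the value $1$. On this plane the numbers \eqref{eq:short} are, up to sign,
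\[
1,\ 1,\ 2,\qquad y_i-1,\ y_i,\ y_i+1\quad(i=1,2,3),\qquad y_1+y_2+y_3=0.
\]
Put $p=(P_2-12)/3$ and $q=(P_6-15p^2-30p-72)/3$. On the plane we have $p=\sum y_i^2$, $q=\sum y_i^6$, and $\sum y_i^8=\frac43pq-\frac5{24}p^4$. Hence the invariant
\[
g_0=P_8-(4p+56)q+\tfrac58p^4-70p^2-56p-264
\]
vanishes there. The invariants of degree at most $8$ form a space of dimension $8$, and $1,p,p^2,p^3,p^4,q,pq$ are independent on the plane. So $g_0$ is a multiple of $g$.

Substitution gives
\[
g_0(r,\tfrac32,\tfrac12,-\tfrac12)=40(r^2-\tfrac14)^2(r^2-\tfrac{25}4)(r^2-\tfrac{49}4).
\]
The leading form of $g_0$ takes the value $360$ at $(\frac32,\frac12,\frac12,\frac12)$, whereas that of $S$ vanishes for $r=3t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sph}}

A module generated by a $K_H$-type of multiplicity one has a unique maximal submodule. If $L_1(\nu)\ne0$, then $I=\cP_\nu$ by Proposition \ref{prop:det}. Hence $\Theta$ is generated by $u_0$, and the theorem follows.

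Now let $\nu=(r,\frac12)$. By Proposition \ref{prop:det}, $I$ is the line spanned by $Y_4=\gamma z+\delta z'$. On this line of parameters, $S$ vanishes exactly at $r=\pm\frac12,\pm\frac52$, and $L_3$ vanishes at $r=\pm\frac72$. The trivial representation has $r=\pm\frac52$.

We first construct the spherical quotient. We claim that $\cP_\nu=I+I^\perp$. This is clear if $g(\nu)\ne0$. If $g(\nu)=0$, then $L_3S$ vanishes at $\nu$ by Lemma \ref{lem:norm}. The symmetric form on $\cP_\nu$ then has rank at most one, so the isotropic line $I$ lies in its radical. This proves the claim. By Lemma \ref{lem:fibre}, the quotient of $\Theta$ by the submodule generated by $I^\perp u_0$ is non-zero and generated by $u_0$. So $\Theta$ has a spherical irreducible quotient. There is only one, because $\dim\Theta^{K_H}=1$.

The other irreducible quotients are those of $\Theta/\cU(\tilde\fh)u_0$. This module is generated by its $J'$-isotypic part. By Lemma \ref{lem:fibre}, $J'$ has multiplicity one in it, unless $S(\nu)=0$ and $\gamma(\nu)\ne0$, in which case the multiplicity is zero. It remains to evaluate $\gamma$ at $\nu_0=(\frac12,\frac12)$ and $\rho=(\frac52,\frac12)$.

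Since $L_3(\nu_0)\ne0$ and $S$ is a coordinate function on $\operatorname{Spec}\cZ$, the determinant $L_3S$ vanishes only to first order at $\nu_0$. The form therefore has rank one at $\nu_0$, and its radical is $\C z'$ by Proposition \ref{prop:det}. As $g(\nu_0)=0$, the vector $Y_4$ lies in the radical. Thus $\gamma(\nu_0)=0$.

Finally, $\gamma$ is an affine function of $|\nu|^2$. It is not zero, for otherwise $S$ would divide $g=\delta^2\langle z',z'\rangle$. Since $|\rho|\ne|\nu_0|$, we get $\gamma(\rho)\ne0$. Hence a second quotient exists precisely under condition \eqref{eq:fail}, and it is unique. \qed

\end{document}
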